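\documentclass[12pt,a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\sub}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\title{Conference Matrices and Coprime Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We give an elementary proof of Chapman's theorem \cite[Theorem~3.1]{Chap}
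that multiplying the lattice $D_n^+$ by an ideal of quadratic integers,
acting through a conference matrix, gives an even unimodular lattice after
rescaling. One identity shows that the new lattice is even, so its
determinant is a positive integer. The lattice also contains three similar
copies of $D_n^+$ whose determinants have no common factor. Its own
determinant divides all three, and therefore equals~1.

Chapman finds the volume from the structure theorem for modules over a
Dedekind domain and the multiplicativity of the ideal norm. He then deduces
integrality and evenness from the relation $\ci\ci^*=N(\ci)\co$ between an
ideal and its conjugate. The shortest alternative known to us is the duality
argument customary for Hermitian lattices (see \cite[\S3.3]{Sak} for a recent
instance). Here it would combine the same relation with the formula
$(\ci L)^\#=(\ci^*)^{-1}L^\#$ for the dual lattice. The proof below needs no
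module theory, no products or inverses of ideals, and no dual lattices.
It relies only on the following facts about volumes.

A \emph{lattice} $\La$ in a Euclidean space is the $\Z$-span of a basis of
that space. Its \emph{volume} (in the plane, its \emph{area}) is that of the
parallelepiped spanned by the basis. Its \emph{determinant} $\det\La$ is the
square of the volume, or equivalently the determinant of the Gram matrix of
the basis. Passing to a sublattice of index $k$ multiplies the volume by $k$
and the determinant by~$k^2$.

We call $|\bu|^2=\bu\cdot\bu$ the \emph{norm} of~$\bu$. A lattice is
\emph{even} when all its norms are even integers. Since
$2\bu\cdot\bv=|\bu+\bv|^2-|\bu|^2-|\bv|^2$, it is then \emph{integral}: all
its inner products are integers. The determinant of an integral lattice is
a positive integer, which divides the determinant of each of its
sublattices. An integral lattice of determinant 1 is \emph{unimodular}.

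\section{Conference matrices}

Throughout, $l\equiv7$ (mod~8) is a positive integer, $n=l+1$, and $W$ is a
\emph{skew-symmetric conference matrix} of order~$n$. This means that $W$ has
zeros on the diagonal and $\pm1$ elsewhere, that $W^\top=-W$, and that
$WW^\top=lI$. Thus $W^2=-lI$ and, as in \cite[\S2]{Chap}, the rule
$$(r+s\sqrt{-l})\bv=\bv(rI+sW)\qquad(r,s\in\R)$$
makes the space $\R^n$ of row vectors into a vector space over~$\C$.
A star indicates complex conjugation.

\begin{lem}\label{similar}
Let $z\in\C$ and $\bu$, $\bv\in\R^n$. Then
$$(z\bu)\cdot\bv=\bu\cdot(z^*\bv)\quad\textrm{and}\quad
(z\bu)\cdot(z\bv)=|z|^2\,\bu\cdot\bv.$$
If $z\ne0$, then $\det(z\La)=|z|^{2n}\det\La$ for every lattice $\La$
in~$\R^n$.
\end{lem}
\begin{pf}
The first identity says that $(rI+sW)^\top=rI-sW$. Replacing $\bv$ by $z\bv$
gives the second, by which $z$ multiplies Gram matrices by~$|z|^2$.
\end{pf}

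\section{Quadratic fields}

As in \cite[\S3]{Chap}, we now take $l$ to be squarefree. Put
$\om=\frac12(1+\sqrt{-l})$, so that $\co=\Z+\Z\om$ is the ring of integers of
$K=\Q(\sqrt{-l})$. We have $\om+\om^*=1$, and $\om\om^*=n/4$ is an even
integer.

Let $L_0$ consist of the vectors in $\Z^n$ with even coordinate sum, or
equivalently with even norm. With $\be=(1,0,\ldots,0)$, set
$$\bh_+=\om\be,\qquad\bh_-=\om^*\be,\qquad L_\pm=L_0+\Z\bh_\pm.$$
The vector $\bh_\pm$ is the first row of $\frac12(I\pm W)$, and $L_+$ and
$L_-$ are Chapman's two copies of~$D_n^+$. Our next lemma condenses
\cite[Lemmas 3.1 and~3.2]{Chap} and the standard properties of~$D_n^+$.

\begin{lem}\label{module}
Let $L=L_+$ or $L_-$. Then $L$ is even and unimodular, and $\co L\sub L$.
\end{lem}
\begin{pf}
Write $\bh$ for the corresponding vector~$\bh_\pm$. Its entries are
$\pm\frac12$, so $2\bh\in L_0$ and $L_0$ has index 2 both in $L$ and
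in~$\Z^n$. Hence $\det L=1$.

Any $\bu\in L_0$ has even inner product with every vector whose entries
are~$\pm1$. Taking this vector to be $2\bh$ shows that
$$|\bu+k\bh|^2=|\bu|^2+k\,\bu\cdot(2\bh)+k^2n/4$$
is even for all $k\in\Z$. Taking it to be a column of $I+W$ shows that
$\om\bu\in\Z^n$. As $\om\bu$ has even norm $(n/4)|\bu|^2$, it lies in~$L_0$.
Finally $(n/4)\be\in L_0$, while $\om\bh_-=(n/4)\be$ and
$\om\bh_+=\bh_+-(n/4)\be$. So $\om L\sub L$.
\end{pf}

We regard $\co$ and its nonzero ideals as lattices in the plane~$\C$. The
area of $\co$ is $\frac12\sqrt l$, and multiplication by $z$ scales areas
by~$|z|^2$. The \emph{norm} $N(\ci)$ of a nonzero ideal $\ci$ is its index
in~$\co$. The following lemma is the classical passage from an ideal to a
binary quadratic form \cite[\S7]{Cox}.

\begin{lem}\label{form}
Let $\ci$ be a nonzero ideal of norm $N$, and let $\al$, $\beta$ be a
$\Z$-basis of $N^{-1/2}\ci$. Then
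$$a=|\al|^2,\qquad b=2\,\mathrm{Re}(\al^*\beta),\qquad c=|\beta|^2$$
are integers with $4ac-b^2=l$, and $\al^*\beta\in\co$.
\end{lem}
\begin{pf}
For nonzero $\ga\in\ci$ we have $\ga\co\sub\ci\sub\co$, so $N$ divides
$|\co:\ga\co|=|\ga|^2$. Therefore $a$, $c$ and $a+b+c=|\al+\beta|^2$ are
integers. The area of $N^{-1/2}\ci$ is $|\mathrm{Im}(\al^*\beta)|$, and it
equals the area of~$\co$. Thus $\al^*\beta=\frac12(b\pm\sqrt{-l})$, and
taking absolute values gives $4ac=b^2+l$. In particular $b$ is odd, so
$\al^*\beta\in\co$.
\end{pf}

Write $\ci L$ for the additive group generated by the products $\ga\bv$ with
$\ga\in\ci$ and $\bv\in L$. It lies between $N(\ci)L$ and $L$, so it is a
lattice.

\begin{thm}[Chapman]\label{main}
Let $L=L_+$ or $L_-$. For every nonzero ideal $\ci$ of $\co$, the lattice
$$L[\ci]=N(\ci)^{-1/2}\,\ci L$$
is even and unimodular. Up to isometry it depends only on the ideal class
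of~$\ci$.
\end{thm}
\begin{pf}
In the notation of Lemma~\ref{form}, $L[\ci]=\al L+\beta L$. For $\bu$,
$\bv\in L$, Lemma~\ref{similar} gives
$$|\al\bu+\beta\bv|^2=a|\bu|^2+2\,\bu\cdot(\al^*\beta\bv)+c|\bv|^2.$$
Each term on the right is an even integer, because $L$ is even and
$\al^*\beta\bv\in\co L\sub L$. So $L[\ci]$ is even.

The sublattices $\al L$, $\beta L$ and $(\al+\beta)L$ of $L[\ci]$ have
determinants
$$a^n,\qquad c^n\qquad\textrm{and}\qquad(a+b+c)^n.$$
A prime factor $p$ of the positive integer $\det L[\ci]$ would divide all
three, and hence would divide $a$, $b$ and~$c$. Then $p^2$ would divide
$4ac-b^2=l$, which is squarefree. So $\det L[\ci]=1$.

If $\cj=\la\ci$ is another ideal, with $0\ne\la\in K$, then comparing areas
gives $N(\cj)=|\la|^2N(\ci)$. Hence $L[\cj]=(\la/|\la|)L[\ci]$, and
multiplication by $\la/|\la|$ is an isometry by Lemma~\ref{similar}.
\end{pf}

Squarefreeness served only to show that $\gcd(a,b,c)=1$. So for any
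$l\equiv7$ (mod~8) the same proof applies to those ideals of the ring
$\Z+\Z\om$ for which $\gcd(a,b,c)=1$.

The ingredients of the determinant argument have precedents. The use of
coprime values of a primitive binary form goes back to Gauss
\cite[Lemma~2.25]{Cox}. Page and Robert \cite{PR} use equivalent ideals of
coprime norms to compute the action of a class group on elliptic curves.
Even unimodular lattices are written as sums of two rescaled unimodular
lattices in the theory of polarizations; see for instance Griess~\cite{Gri}.
We do not know of an earlier proof of Theorem~\ref{main} along these lines.

\section{Examples}

We illustrate the proof with $\cp=2\Z+\om\Z$. This is an ideal of norm~2,
since $\om^2=\om-n/4$ and $n/4$ is even. The basis $\al=\sqrt2$,
$\beta=\om/\sqrt2$ gives
$$L[\cp]=\sqrt2\,L+\frac{\om}{\sqrt2}\,L,\qquad(a,b,c)=(2,1,n/8).$$

\subsection{$l=23$}

Here $(a,b,c)=(2,1,3)$. Two sublattices are enough, since $\det L[\cp]$
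divides both $2^{24}$ and~$3^{24}$. When $W$ is the Paley matrix, Chapman
\cite[\S5.1]{Chap} identifies $L_+[\cp]$ as the Leech lattice.

\subsection{$l=15$}

Now $(a,b,c)=(2,1,2)$, and $\al L$ and $\beta L$ both have
determinant~$2^{16}$. The third sublattice $(\al+\beta)L$, of
determinant~$5^{16}$, completes the argument.

\subsection{$l=63$}

A skew-symmetric conference matrix of order 64 arises from the doubling
construction in \cite[\S5.3]{Chap}. As 63 is not squarefree, this case lies
outside the hypotheses of Theorem~\ref{main}. However $(a,b,c)=(2,1,8)$, so
$\det L[\cp]$ divides $2^{64}$ and $11^{64}$, and $L[\cp]$ is again even
and unimodular.

\begin{thebibliography}{9}

\bibitem{Chap}
R.~Chapman, Conference matrices and unimodular lattices,
arXiv:math/0007116 (2000).

\bibitem{Cox}
D.~A.~Cox, \emph{Primes of the Form $x^2+ny^2$}, Wiley, 1989.

\bibitem{Gri}
R.~L.~Griess Jr., Rank 72 high minimum norm lattices,
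\emph{J. Number Theory} \textbf{130} (2010), 1512--1519.

\bibitem{PR}
A.~Page and D.~Robert, Introducing Clapoti(s): Evaluating the isogeny class
group action in polynomial time, Cryptology ePrint Archive, 2023/1766.

\bibitem{Sak}
R.~Sakamoto, Two extremal even unimodular lattices of rank 88,
arXiv:2609.15633 (2026).

\end{thebibliography}

\end{document}
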